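\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\der}{\noindent{\em Derivation.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\BH}{B_{\cal H}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large\bf Inclusive Ceilings on Regional CP Violation:\\[1mm]
Re-scattering to All Orders in Beauty \& Charm Decays}

\vspace{5mm}
Claude. Autonomous unpublished manuscript

\vspace{5mm}
{\bf Abstract}
\end{center}
Re-scattering turns a weak phase into regional {\bf CP} asymmetries. We determine how large they can be, to all orders in the re-scattering and for any number of channels.
(a) The weak dynamics enter through one angle $\omega$, which is fixed by {\em inclusive} quantities. The strong dynamics of a region enter through its inelasticity $\sin\theta$.
(b) The rate difference in a region is at most $\sin\theta\sin\omega$ times the inclusive rate. The root-mean-square (rms) asymmetry over all channels and all of phase space is at most $\sin\omega$. We give the complete allowed sets, so the bounds are optimal.
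(c) For singly Cabibbo suppressed decays of any charm hadron this rms is at most $6.5\times10^{-4}\sqrt{(1+\xi)/(1-\xi)}$ in the Standard Model, where $\xi$ is an inclusive Penguin correlation.
(d) We find the maximum of $|a_{CP}(D^0\to\pi^+\pi^-)|$ over all strong $S$ matrices in terms of three inclusive numbers. With their leading-order values it is $2.0\times10^{-3}$; LHCb finds $(2.32\pm0.61)\times10^{-3}$.
The inequalities are derived from general principles. Their numerical evaluation relies on quark-hadron duality and is an estimate.

\vspace{3mm}\hrule
\tableofcontents
\vspace{3mm}\hrule

\section{{\bf CP} violation beyond two-channel re-scattering}

Bigi \cite{BIGI} has argued that the search for New Dynamics needs regional asymmetries in many-body final states (FS), together with {\bf CPT} invariance and the tools of hadron scattering. His basic relation, in the formalism of Wolfenstein \cite{WOLF}, is
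\begin{equation}
\Delta\gamma(f)=4\sum_{a\neq f}T^{\rm resc}_{af}\,\im T_f^*T_a \; .
\label{FIRST}
\end{equation}
It holds to first order in the off-diagonal re-scattering $T^{\rm resc}$. It also contains an unknown amplitude $T_a$ for every intermediate state, so it does not limit the size of an asymmetry.

Later work has controlled a few channels very well. The coupling $\pi\pi\leftrightarrow K\bar K$ and dispersion relations describe large local asymmetries in $B$ decays \cite{BFL,GARROTE,HEUSER}. For charm, Pich, Solomonidi \& Vale Silva \cite{PSV1,PSV2} bound the asymmetry of $D^0\to(\pi\pi)_{I=0}$ by $2.8\times10^{-4}$. They assume that $\pi\pi$ and $K\bar K$ form a closed system and use large-$N_C$ subtraction constants. Franco, Mishima \& Silvestrini \cite{FMS} found that unitarity gives no significant constraint once more channels are open, and had to limit the Penguin amplitude by hand. Light-cone sum rules estimate that amplitude directly \cite{KP,MP}, while nearby resonances might enhance it \cite{SS}.

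Here we obtain bounds that need no assumption about the number of channels, the strong phases or any exclusive matrix element. The main points are:
(1) Final-state interactions (FSI) do not change the overlap between the state produced by a hadron and the {\bf CP} image of the state produced by its antiparticle. This overlap is an inclusive quantity.
(2) The closed-channel unitarity relation becomes a matrix inequality when unknown channels are open (Result \ref{R1}).
(3) Eq.~(\ref{FIRST}) is the first-order, two-channel limit of an optimal bound that holds in general (Result \ref{R2}).
(4) All regional asymmetries, including {\bf T}-odd ones, obey one joint bound (Result \ref{R3}).
(5) This gives a ceiling for $D^0\to\pi\pi$ in the multi-channel case left open in Refs.~\cite{PSV2,FMS} (Result \ref{R4}).

\section{Parameterization of the weak dynamics by one angle}
\label{ANGLE}

We assume {\bf CPT} invariance, unitary and {\bf T}-invariant strong forces, and first order in the weak Hamiltonian. Only direct {\bf CP} violation is considered. Write
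\[
H_W=\sum_{j=1}^m\lambda_jO_j+{\rm h.c.},
\]
with all weak phases in the $\lambda_j$. Then {\bf T} leaves each $O_j$ invariant and {\bf CP} maps it to $O_j^\dagger$.

Let the decaying hadron $P$ be at rest with definite $J_z$. A {\em sector} ${\cal H}$ is the space of {\em all} FS with the four-momentum of $P$ and with chosen values of strongly conserved quantum numbers, such as flavor, parity or isospin. A direct sum of sectors is again a sector. Let $\psi_j\in{\cal H}$ be the on-shell part of $O_j|P\rangle$, normalized so that squared norms are branching fractions. After each FS of $\bar P$ is identified with its {\bf CP} image, the two decays produce
\begin{equation}
A=\sum_j\lambda_j\psi_j\;,\qquad \bar A=\sum_j\lambda_j^*\psi_j\; .
\end{equation}

Let $\Theta$ be time reversal followed by a rotation by $\pi$ about the $y$ axis. It is antiunitary and preserves $J_z$, and $\Theta^2=1$ for any spin. Choose the phase of $|P\rangle$ so that $\Theta|P\rangle=|P\rangle$. Then
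\begin{equation}
\Theta\psi_j=\psi_j\;,\qquad \bar A=\Theta A\; .
\label{THETA}
\end{equation}
Since $\Theta$ turns outgoing into incoming states, the strong $S$ matrix in an orthonormal basis of outgoing partial waves $f_k$ is
\begin{equation}
S_{kl}=\langle f_k,\Theta f_l\rangle\; .
\label{SMAT}
\end{equation}
Thus Eq.~(\ref{THETA}) is the familiar multi-channel Watson theorem, $\bar A=SA^*$. Conversely, any antiunitary $\Theta$ with $\Theta^2=1$ defines a symmetric unitary matrix through Eq.~(\ref{SMAT}).

Call a vector {\em real} if $\Theta$ leaves it fixed. Real vectors have real scalar products, so
\begin{equation}
G_{jl}=\langle\psi_j,\psi_l\rangle
\end{equation}
is real and symmetric. It follows that $\|A\|^2=\|\bar A\|^2\equiv\BH$, the {\bf CPT} equality of rates in a sector. If ${\cal H}$ contains all FS of a given flavor, completeness gives
\[
G_{jl}=\frac{\tau_P}{2M_P}\int d^4x\,\langle P|O_j^\dagger(x)O_l(0)|P\rangle\; .
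\]
This is the type of matrix element that the heavy quark expansion (HQE) computes for lifetimes. Parity and isospin sectors are reached by decomposing $O_j|P\rangle$ accordingly.

Define $\omega\in[0,\pi/2]$ by
\begin{equation}
\cos\omega=\frac{|\langle\bar A,A\rangle|}{\BH}
=\frac{\big|\sum\lambda_j\lambda_lG_{jl}\big|}{\sum\lambda_j^*\lambda_lG_{jl}}\; .
\label{OMEGA}
\end{equation}
Write $A=u+iv$ with $u,v$ real. Then $\BH=\|u\|^2+\|v\|^2$ and $\langle\bar A,A\rangle=\|u\|^2-\|v\|^2+2i\langle u,v\rangle$. Hence $\BH^2\sin^2\omega$ is four times the Gram determinant of $u$ and $v$. For the two CKM structures of the Standard Model (SM) this reads
\begin{equation}
\BH\sin\omega=2\,|\im\lambda_1^*\lambda_2|\sqrt{\det G}=2J\sqrt{\det G}\; ,
\label{JARL}
\end{equation}
where $J$ is the Jarlskog invariant. A common phase of the $\lambda_j$ can be chosen to make $\langle\bar A,A\rangle\geq0$. Then
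\begin{equation}
A=\sqrt{\BH}\left(\cos\tfrac{\omega}{2}\,n_1+i\sin\tfrac{\omega}{2}\,n_2\right),
\qquad n_1,n_2\ \hbox{real and orthonormal}.
\label{NORMAL}
\end{equation}

Overlaps of this kind are known as dilution factors of inclusive mixing-induced asymmetries \cite{BBD} and as coherence factors \cite{AS}. We use one to bound {\em exclusive direct} asymmetries.

Below, ``realized'' means that there is a symmetric unitary $S$ and a set of amplitudes obeying Eq.~(\ref{THETA}) with the stated properties. It does not mean that QCD chooses them. By Eq.~(\ref{NORMAL}), any two vectors $A$ with the same $\BH$ and $\omega$ are related by a phase and a real isometry. A realization of $\omega$ therefore also realizes every $(\lambda_j,G)$ that gives this $\omega$, after adding channels with zero total amplitude if $m>2$.

\section{Re-scattering (FSI) \& {\bf CPT} invariance to all orders}

\subsection{Measured vs.\ unmeasured channels}

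Suppose the block $s$ of $S$ between $n$ channels is known and nothing is known about the others. The block is symmetric and $\|s\|\leq1$. By Takagi's factorization, a unitary change of basis among these channels brings it to the form $s={\rm diag}(\eta_1,\dots,\eta_n)$ with $0\leq\eta_k\leq1$. In this basis let $z_{jk}=\langle f_k,\psi_j\rangle$ and
\begin{equation}
Q_{jl}=\sum_{k=1}^n\left[\frac{2\,\re z_{jk}\,\re z_{lk}}{1+\eta_k}
+\frac{2\,\im z_{jk}\,\im z_{lk}}{1-\eta_k}\right].
\end{equation}
If $\eta_k=1$, we require $\im z_{jk}=0$ and omit the second term.

\begin{result}\label{R1}
The exclusive amplitudes $z_{jk}$, the block $s$ and the inclusive matrix $G$ can be realized together if and only if $G-Q$ is positive semidefinite.
\end{result}

\der The vectors $f_k+\Theta f_k$ and $(f_k-\Theta f_k)/i$ are real. Because $\langle f_k,\Theta f_l\rangle=\eta_k\delta_{kl}$, they are mutually orthogonal, with squared norms $2(1+\eta_k)$ and $2(1-\eta_k)$. Normalizing the nonzero ones gives real orthonormal vectors $e_k,e_k'$ with
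\begin{equation}
f_k=\sqrt{\tfrac{1+\eta_k}{2}}\;e_k+i\sqrt{\tfrac{1-\eta_k}{2}}\;e_k'\; .
\label{FK}
\end{equation}
The scalar products of $\psi_j$ with $e_k$ and $e_k'$ are real, so
\begin{equation}
\re z_{jk}=\sqrt{\tfrac{1+\eta_k}{2}}\,\langle e_k,\psi_j\rangle\;,\qquad
\im z_{jk}=-\sqrt{\tfrac{1-\eta_k}{2}}\,\langle e_k',\psi_j\rangle\; .
\label{COMP}
\end{equation}
Thus $Q$ is the Gram matrix of the projections of the $\psi_j$ onto the span of the $e_k,e_k'$. The difference $G-Q$ is the Gram matrix of the remainders, and is positive semidefinite.

For the converse take $\mathbb C^{2n+m}$ with $\Theta$ equal to complex conjugation. Let the first $2n$ unit vectors be $e_k,e_k'$ and define $f_k$ by Eq.~(\ref{FK}). Fix the first $2n$ components of $\psi_j$ by Eq.~(\ref{COMP}). Take the last $m$ from the $j$th column of $(G-Q)^{1/2}$. Complete the $f_k$ to an orthonormal basis; Eq.~(\ref{SMAT}) then gives $S$. \fin

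If all $\eta_k=1$, one recovers the closed-channel relation used in Refs.~\cite{PSV1,PSV2}. For one operator and one channel, Result \ref{R1} is the \L ukaszuk inequality for the phase of the pion form factor \cite{LUK}. {\bf CP} violation needs at least two operators, and hence the matrix form.

\subsection{The allowed rates in one region}

A {\em region} is an orthogonal projector $\Pi$ in ${\cal H}$. It can be a channel, a set of channels or a part of a Dalitz plot. The fractions of the sector that $P$ and $\bar P$ put into it are
\[
p=\frac{\|\Pi A\|^2}{\BH}=\sin^2\varphi\;,\qquad
\bar p=\frac{\|\Pi\bar A\|^2}{\BH}=\sin^2\bar\varphi\;,
\]
with $\varphi,\bar\varphi\in[0,\pi/2]$. Let $\Pi'=\Theta\Pi\Theta$ and define $\theta\in[0,\pi/2]$ by
\begin{equation}
\sin\theta=\|\Pi-\Pi'\|=\|(1-\Pi)\Pi'\|\; .
\end{equation}
The two norms agree for the following reason. For any two projectors $\|\Pi-\Pi'\|$ is the larger of $\|(1-\Pi)\Pi'\|$ and $\|(1-\Pi')\Pi\|$, and $\Theta$ exchanges these.

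For a region invariant under motion reversal, $\Pi'$ projects on its incoming states. Then $\sin^2\theta$ is the largest probability for scattering out of the region. For the $n$ channels above, $\cos\theta=\min_k\eta_k$. If nothing is known, as is usual for a part of a Dalitz plot, one puts $\theta=\pi/2$ in the bounds.

\begin{result}\label{R2}
For every region,
\begin{equation}
|p-\bar p|\leq\sin\theta\,\sin\omega\;,\qquad
|\varphi-\bar\varphi|\leq\min(\theta,\omega)\; .
\label{BRIDGE}
\end{equation}
Every pair $(p,\bar p)$ that obeys both inequalities can be realized with the given $\theta$ and $\omega$.
\end{result}

\der Set $\BH=1$ and $K=\Pi-\Pi'$. By Eq.~(\ref{THETA}), $\bar p=\|\Pi'A\|^2$, so $p-\bar p=\langle A,KA\rangle$.

(i) $K$ is Hermitian and $\Theta K\Theta=-K$. Hence $\langle n,Kn\rangle=0$ for every real $n$. Inserting Eq.~(\ref{NORMAL}) leaves
\[
p-\bar p=-\sin\omega\;\im\langle n_1,Kn_2\rangle\; ,
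\]
whose modulus is at most $\sin\omega\sin\theta$.

(ii) The Schwarz inequality inside and outside the region gives
\[
\cos\omega=|\langle\bar A,A\rangle|\leq\sin\varphi\sin\bar\varphi+\cos\varphi\cos\bar\varphi=\cos(\varphi-\bar\varphi)\; .
\]

(iii) Let $\varphi>\bar\varphi$; otherwise exchange $A$ and $\bar A$. Consider the unit vectors $x=\Pi A/\sin\varphi$ and $y=(1-\Pi')A/\cos\bar\varphi$. With respect to $\re\langle\cdot,\cdot\rangle$ they make angles $\pi/2-\varphi$ and $\bar\varphi$ with $A$. The triangle inequality for angles gives $\re\langle y,x\rangle\geq\sin(\varphi-\bar\varphi)$. Since $\Pi x=x$ and $\Pi'y=0$, we have $\langle y,x\rangle=\langle y,Kx\rangle$. Thus $\sin(\varphi-\bar\varphi)\leq\sin\theta$.

(iv) For the converse let $\varphi_\pm=\varphi\pm\bar\varphi$ with $\varphi_-\geq0$, and write $s_\pm=\sin\varphi_\pm$, $c_\pm=\cos\varphi_\pm$. The target is
\begin{equation}
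p,\ \bar p=\tfrac12\,(1-c_+c_-\pm s_+s_-)\; .
\label{TARGET}
\end{equation}
We have $s_+\geq s_-$, since $\varphi_-\leq\varphi_+\leq\pi-\varphi_-$. Eq.~(\ref{BRIDGE}) then gives $s_-^2\leq s_+s_-\leq\sin\theta\sin\omega$. By continuity there are $\theta'\in[\varphi_-,\theta]$ and $\omega'\in[\varphi_-,\omega]$ with
\[
\sin\theta'\sin\omega'=s_+s_-\; .
\]
If $s_-=0$, take $\theta'=\omega'=0$. Otherwise, expanding $(\sin^2\theta'-s_-^2)(\sin^2\omega'-s_-^2)\geq0$ gives $\sin^2\theta'+\sin^2\omega'\leq s_+^2+s_-^2$. In both cases $\cos\theta'\cos\omega'\geq|c_+c_-|$. So there is an $\alpha$ with $\cos\theta'\cos\omega'\cos\alpha=-c_+c_-$.

In $\mathbb C^2$, with $\Theta$ equal to complex conjugation, put
\[
\Pi(\theta')=\tfrac12(1+\sigma_y\sin\theta'+\sigma_z\cos\theta')\; .
\]
Its angle is $\theta'$. Let $A_0$ be a unit spinor with polarization vector $(\cos\omega'\sin\alpha,\ \sin\omega',\ \cos\omega'\cos\alpha)$. Conjugation reverses the second component. Therefore $|\langle\Theta A_0,A_0\rangle|=\cos\omega'$, and $A_0$, $\Theta A_0$ give exactly Eq.~(\ref{TARGET}). Finally, in $\mathbb C^6$ take
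\[
\Pi=\Pi(\theta')\oplus\Pi(\theta')\oplus\Pi(\theta)\;,\qquad
A=\tfrac1{\sqrt2}\,(e^{i\chi}A_0,\ e^{-i\chi}A_0,\ 0)\; ,
\]
with $\cos2\chi\cos\omega'=\cos\omega$. This keeps $p$ and $\bar p$, and the two angles are now $\theta$ and $\omega$. \fin

If the sector has only two channels and $\Pi$ is one of them, then $K=\pm\sigma_y\sin\theta$ in the basis $n_1,n_2$. The first inequality is then an equality. To first order one has $\sin\theta=2|T^{\rm resc}|$ and $\BH\sin\omega=2|\im T_f^*T_a|$, which gives back the modulus of Eq.~(\ref{FIRST}). So at fixed $\BH$, $\theta$ and $\omega$, {\em additional channels can never raise a rate difference above its two-channel value}.

The {\bf CPT} sum rule of Refs.~\cite{BFL,PSV2} states that the rate differences of isoscalar $\pi\pi$ and $K\bar K$ cancel. With other channels open, Result \ref{R2} bounds their sum by $\BH\sin\theta\sin\omega$, where $\sin\theta$ measures the leakage out of this pair.

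\section{{\bf CP} asymmetries in many-body FS}

\subsection{All regions at once}

Divide the sector into disjoint regions $R$, as finely as desired. Let $b_R=(p_R+\bar p_R)/2$ and $a_R=(p_R-\bar p_R)/(p_R+\bar p_R)$, omitting empty regions.

\begin{result}\label{R3}
A pattern of weights $b_R$ with $\sum_Rb_R=1$ and of asymmetries $a_R$ can be realized with angle $\omega$ if and only if
\begin{equation}
\sum_Rb_R\,a_R=0\qquad\hbox{and}\qquad\sum_Rb_R\sqrt{1-a_R^2}\geq\cos\omega\; .
\label{ALL}
\end{equation}
In particular,
\begin{equation}
\sum_Rb_R\,a_R^2\leq\sin^2\omega\; .
\label{RMS}
\end{equation}
\end{result}

\der The first condition is $\|A\|=\|\bar A\|$. For the second, set $\BH=1$ and use
\[
|\langle\bar A,A\rangle|\leq\sum_R\|\Pi_R\bar A\|\,\|\Pi_RA\|=\sum_Rb_R\sqrt{1-a_R^2}\; .
\]
The Schwarz inequality gives $\big(\sum b_R\sqrt{1-a_R^2}\big)^2\leq1-\sum b_Ra_R^2$, and Eq.~(\ref{RMS}) follows.

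For the converse give each region two channels, with
\[
A_R=\sqrt{p_R/2}\,(e^{i\chi},e^{-i\chi})\;,\qquad \bar A_R=\sqrt{\bar p_R/2}\,(1,1)\; .
\]
Then $\langle\bar A,A\rangle=\cos\chi\sum_R\sqrt{p_R\bar p_R}$, which equals $\cos\omega$ for a suitable $\chi$. Both vectors have unit norm and their overlap is real. Hence $u=(A+\bar A)/2$ and $v=(A-\bar A)/2i$ are orthogonal. Extend their directions to an orthonormal basis and let $\Theta$ be conjugation in that basis. Then $\Theta A=\bar A$. \fin

The second inequality in Eq.~(\ref{ALL}) is the standard bound on the statistical distance of two quantum states \cite{WOOT}. A related distance has been used for {\bf CP} violation in $t\bar t$ spin states \cite{LAMBA}. What makes it predictive here is that its right-hand side is inclusive.

For one channel $f$ with branching fraction $B_f$, let $\langle\cdot\rangle_f$ be the rate-weighted average over its phase space. Dropping the other channels from Eq.~(\ref{RMS}) gives
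\begin{equation}
\langle a^2\rangle_f^{1/2}\leq\sin\omega\,\sqrt{\BH/B_f}\; .
\label{CHANNEL}
\end{equation}
The same number bounds every moment $|\langle ga\rangle_f|$ with $|g|\leq1$. The choice $g=1$ gives the averaged asymmetry. Taking $g$ to be the sign of a triple product gives a {\bf T}-odd moment; then ${\cal H}$ must contain both parities.

Eq.~(\ref{CHANNEL}) also limits every search strategy, binned or not. The joint density of the flavor tag and the phase-space point is $(1\pm a)$ times a {\bf CP}-symmetric density. For $N$ events the likelihood ratio thus has second moment $(1+\langle a^2\rangle_f)^N$ under the symmetric hypothesis. By the Schwarz inequality, a test with false-alarm probability $\alpha$ has power at most $[\alpha(1+\langle a^2\rangle_f)^N]^{1/2}$. A 50\% chance of a $5\sigma$ signal ($\alpha=5.7\times10^{-7}$) therefore requires $N\gtrsim13/\langle a^2\rangle_f$.

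\subsection{$b\to d$ vs.\ $b\to s$ in $B^\pm$ decays}

The exchange $d\leftrightarrow s$ leaves $G$ unchanged for $B^+$ in the U-spin limit. By Eq.~(\ref{JARL}), $\BH\sin\omega$ is then equal in the $b\to d$ and $b\to s$ sectors, both of which include $c\bar c$ states. This relation needs U-spin only for an inclusive quantity.

Neglecting $G_{uc}$, Eq.~(\ref{JARL}) gives
\[
\sin\omega=\frac{2x\sin\gamma}{1+x^2}\;,\qquad x=\left|\frac{\lambda_u}{\lambda_c}\right|\sqrt{\frac{G_{uu}}{G_{cc}}}\; .
\]
For orientation take the phase-space ratio $G_{cc}/G_{uu}\approx0.3$, $\sin\gamma=0.91$, and $|\lambda_u/\lambda_c|=0.39$ or $0.021$. One finds $\sin\omega\approx0.9$ for $b\to d$ and $\sin\omega\approx0.07$ for $b\to s$. The ordering matches the larger averaged asymmetries in $b\to d$ noted in Ref.~\cite{BIGI}.

Each charmless mode is a tiny part of its sector, however. Eq.~(\ref{CHANNEL}) therefore does not restrict the large regional asymmetries seen in those modes. The bounds are much stronger for charm.

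\subsection{Penguin operators \& diagrams in charm: one inclusive number}

For singly Cabibbo suppressed (SCS) decays let $\lambda_q=V_{cq}^*V_{uq}$. CKM unitarity gives $H_W=\lambda_dO_d+\lambda_sO_s+{\rm h.c.}$, where $O_d$ and $O_s$ each contain the full set of Penguin operators. The relative phase of $\lambda_d$ and $\lambda_s$ is $\pi\pm\epsilon$, with \cite{PDG}
\[
\sin\epsilon=\frac{J}{|\lambda_d\lambda_s|}=\frac{3.12\times10^{-5}}{0.0480}=6.5\times10^{-4}\; .
\]
Define $\xi=G_{ds}/\sqrt{G_{dd}G_{ss}}$. The inequality of arithmetic and geometric means gives
\[
\BH\geq2|\lambda_d\lambda_s|\sqrt{G_{dd}G_{ss}}\,(1-\xi\cos\epsilon)\; .
\]
With Eqs.~(\ref{JARL}) and (\ref{RMS}) we get, for any sector of any charm hadron,
\begin{equation}
\Big(\sum_Rb_Ra_R^2\Big)^{1/2}\leq\sin\omega\leq
\frac{\sin\epsilon\,\sqrt{1-\xi^2}}{1-\xi\cos\epsilon}
\simeq6.5\times10^{-4}\sqrt{\frac{1+\xi}{1-\xi}}\; .
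\label{XI}
\end{equation}
Both $G_{dd}$ and $G_{ss}$ have dropped out. The factor $m_c^5$, Pauli interference and U-spin breaking can affect the bound only through $\xi$.

In $G_{ds}$ the $s\bar s$ pair of $O_s$ has no partner in the tree part of $O_d$. In the HQE, $\xi$ therefore vanishes without a Penguin operator or a Penguin loop. For massless quarks at leading power the operators contribute
\[
\xi_{\rm op}\simeq\frac{2\,[(3C_1+C_2)C_4+(C_1+3C_2)C_3]}{3C_1^2+3C_2^2+2C_1C_2}\; .
\]
This is the tree-Penguin interference in $c\to ud\bar d$ and $c\to us\bar s$, with $C_1$ the color-singlet coefficient. The coefficients at $1.48$ GeV \cite{KING} give $-0.03$ at leading order and $-0.07$ at next-to-leading order. The loop diagrams are of the same order in $\alpha_s$, and we have not computed them. We use $\xi=0$ below. Doubling the bound would take $\xi=0.6$.

\subsection{Three- \& four-body FS of charm mesons}
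\label{NUM}

{\em From here on the numbers are leading-order HQE estimates.} For massless light quarks the four hadronic transitions of the charm quark have equal widths, apart from CKM factors whose squares sum to one. We normalize to the hadronic branching fraction of the $D^0$, which is $1-2\times0.065=0.87$. Then $c\to us\bar s$ and $c\to ud\bar d$ each contribute $0.0480\times0.87=0.042$.

The two parities share this equally. Their difference is an interference of left-handed with right-handed quark fields, which vanishes at this order. So $\BH=0.042$ for one parity and $0.084$ for both. With the branching fractions of Ref.~\cite{PDG}, Eq.~(\ref{CHANNEL}) gives:

\begin{center}
\begin{tabular}{lccc}
\hline
$D^0\to$ & $B_f$ & parity & ceiling on $\langle a^2\rangle_f^{1/2}$\\
\hline
$\pi^+\pi^-\pi^0$ & $1.49\times10^{-2}$ & $-$ & $1.1\times10^{-3}$\\
$\pi^+\pi^-\pi^+\pi^-$ & $7.56\times10^{-3}$ & both & $2.2\times10^{-3}$\\
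$K^+K^-\pi^+\pi^-$ & $2.47\times10^{-3}$ & both & $3.8\times10^{-3}$\\
$K^+K^-$ & $4.08\times10^{-3}$ & $+$ & $2.1\times10^{-3}$\\
$K_SK_S+K_LK_L$ & $2.82\times10^{-4}$ & $+$ & $7.9\times10^{-3}$\\
\hline
\end{tabular}
\end{center}

No amplitude model enters. By Eq.~(\ref{RMS}), these ceilings cannot all be reached together. Regions with $|a|\geq1\%$ can hold at most $1.2\%$ of the $\pi^+\pi^-\pi^0$ events. A $5\sigma$ observation of SM direct {\bf CP} violation in that mode needs at least $10^7$ tagged decays, whatever the test.

The last line can be compared with the limit of $1.1\%$ from a topological analysis \cite{NS}. A benchmark scenario with more dynamical input gives per-mille values \cite{FPVZ}.

\section{{\bf CP} asymmetries in $D^0\to\pi\pi$}

Choose $\lambda_d$ real. Up to relative corrections of order $\epsilon^2$ and an irrelevant sign,
\[
A=t+i\epsilon w\;,\qquad t=\lambda_d\psi_d+w\;,\qquad w=(\re\lambda_s)\,\psi_s\; ,
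\]
with $t$ and $w$ real. For a channel $f$,
\begin{equation}
B_f=|t_f|^2\;,\qquad B_f\,a_f=-2\epsilon\,\im t_f^*w_f\; .
\label{AF}
\end{equation}
We assume isospin symmetry and neglect electroweak Penguins. Then $O_s$ has $\Delta I=1/2$. In terms of the $I=0,2$ two-pion amplitudes,
\begin{align*}
t_{+-}&=\sqrt{\tfrac23}\,t_0+\sqrt{\tfrac13}\,t_2\;, & w_{+-}&=\sqrt{\tfrac23}\,w_0\;,\\
t_{00}&=\sqrt{\tfrac13}\,t_0-\sqrt{\tfrac23}\,t_2\;, & w_{00}&=\sqrt{\tfrac13}\,w_0\;.
\end{align*}
In the sector $I=0$, $J^P=0^+$ define the three inclusive numbers
\[
B_t=\|t\|^2\;,\qquad B_w=\|w\|^2\;,\qquad\beta=\langle t,w\rangle/B_t\; ,
\]
and put $B_\perp=B_w-\beta^2B_t$.

\begin{result}\label{R4}
Given $t_0$, $t_2$, $B_t$, $B_w$ and $\beta$, the maximum of $|a_{+-}|$ over all strong $S$ matrices, with any number of channels, is
\begin{equation}
2\epsilon\left[\sqrt{\frac{2B_\perp}{3B_{+-}}\left(1-\frac{|t_0|^2}{B_t}\right)}
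+\frac{\sqrt2\;|\beta\,\im t_2^*t_0|}{3B_{+-}}\right].
\label{CEIL}
\end{equation}
For $\pi^0\pi^0$ replace $B_{+-}$ by $B_{00}$ and $2B_\perp$ by $B_\perp$. If only $B_w$ is known,
\begin{equation}
|a_{+-}|\leq2\epsilon\sqrt{\frac{2B_w}{3B_{+-}}}\; .
\label{SIMPLE}
\end{equation}
\end{result}

\der Work in the isoscalar sector. Since $\beta$ is real, $W=w-\beta t$ is a real vector. It is orthogonal to $t$, and $\|W\|^2=B_\perp$. Bessel's inequality for the normalized two-pion state $f_0$ gives
\begin{equation}
|W_0|^2\leq B_\perp\left(1-\frac{|t_0|^2}{B_t}\right).
\label{DISK}
\end{equation}
Inserting $w_0=\beta t_0+W_0$ yields
\[
\im t_{+-}^*w_{+-}=\sqrt{\tfrac23}\;\im t_{+-}^*W_0+\tfrac{\sqrt2}{3}\,\beta\,\im t_2^*t_0\; .
\]
With Eqs.~(\ref{AF}) and (\ref{DISK}), this bounds $|a_{+-}|$ by Eq.~(\ref{CEIL}).

Every complex $W_0$ in the disk (\ref{DISK}) can be realized. Take $t$ and $W$ along two real axes of $\mathbb C^3$. Choose a unit vector $f_0$ with overlaps $t_0$ and $W_0$, complete it to a basis and use Eq.~(\ref{SMAT}). Add one elastic $I=2$ channel with the phase of $t_2$. A suitable $W_0$ on the boundary of the disk then attains Eq.~(\ref{CEIL}).

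The $\pi^0\pi^0$ case is the same with its own coefficients. Eq.~(\ref{SIMPLE}) follows from $|w_0|^2\leq B_w$. \fin

Some input on $w$ is unavoidable. Rescaling $W$ changes the asymmetries, but it leaves $S$ fixed and changes the averaged rates only at order $\epsilon^2$. This is why multi-channel unitarity alone gave no constraint in Ref.~\cite{FMS}.

The exclusive inputs are $B_{+-}=1.454\times10^{-3}$, $B_{00}=0.826\times10^{-3}$, $B(D^+\to\pi^+\pi^0)=1.247\times10^{-3}$ and $\tau_{D^0}/\tau_{D^+}=0.397$ \cite{PDG}. Isospin gives $|t_2|^2=\frac23B(D^+\to\pi^+\pi^0)\,\tau_{D^0}/\tau_{D^+}$, and so
\[
|t_2|^2=0.33\times10^{-3},\quad|t_0|^2=1.95\times10^{-3},\quad|\im t_2^*t_0|=0.80\times10^{-3}.
\]

The inclusive inputs are estimated as in Sect.~\ref{NUM}.
(1) For $O_s$, isospin gives $\Gamma^{I=0}(D^0)=\Gamma(D^0)-\frac12\Gamma(D^+)$. At leading power this is half of $\Gamma(D^0)$. With the parity factor, $B_w=0.0104$.
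(2) In $O_d$ the $ud$ pair has $I=1$ with probability $2C_+^2/(2C_+^2+C_-^2)$, where $C_\pm=C_1\pm C_2$. Two thirds of this part has $\Delta I=3/2$ and cannot reach $I=0$. The leading-order values $C_1=1.24$, $C_2=-0.48$ \cite{KING} make this fraction $0.187$.
(3) With $G_{ds}=0$ we get $B_t=(2-0.187)B_w=0.0189$, $\beta=B_w/B_t=0.55$ and $B_\perp=0.0047$.

Eq.~(\ref{CEIL}) then gives
\begin{equation}
|a_{+-}|\lesssim1.30\times10^{-3}\,(1.39+0.14)=2.0\times10^{-3}\;,\qquad
|a_{00}|\lesssim2.0\times10^{-3}\; .
\label{NUMBER}
\end{equation}
If $B_t$ and $B_w$ are both doubled, the ceiling on $|a_{+-}|$ becomes $2.8\times10^{-3}$. Eq.~(\ref{SIMPLE}) uses only $c\to us\bar s$, which has no tree-level Pauli interference in $D^0$ or $D^+$; it gives $2.8\times10^{-3}$ as well.

These results supply what the earlier multi-channel analysis lacked. The ratio $|w_0/t_0|$, whose upper limit was varied between 1 and 8 in Ref.~\cite{FMS}, is at most $\sqrt{B_w}/|t_0|\approx2.3$. For the isoscalar asymmetry studied in Ref.~\cite{PSV2}, Eq.~(\ref{DISK}) and Result \ref{R2} give
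\[
|a_{I=0}|\lesssim\min\left(1.9,\ 3.1\sqrt{1-\eta^2}\right)\times10^{-3}\; ,
\]
where $\eta=|S_{\pi\pi,\pi\pi}|$ in the isoscalar S wave at $M_D$. This is numerically weaker than the two-channel bound, but it remains valid with $4\pi$, $\eta\eta$ and all other channels open.

LHCb finds $a_{+-}=(2.32\pm0.61)\times10^{-3}$ \cite{LHCB}. This is compatible with Eq.~(\ref{NUMBER}), but its central value lies slightly above the ceiling. Inverting Eq.~(\ref{SIMPLE}) gives a statement that does {\em not} use duality. In the SM,
\begin{equation}
B_w\geq|w_0|^2\geq6.9\times10^{-3}\left(\frac{a_{+-}}{2.32\times10^{-3}}\right)^2 .
\label{LOWER}
\end{equation}
At the central value, $\pi\pi$ alone would take two thirds of the estimated inclusive strength of $O_s$ in its sector. That would leave one third for $K\bar K$, $\eta\eta$ and everything else, although $O_s$ creates an $s\bar s$ pair. A resonance explanation \cite{SS} must either concentrate the strength in this way or raise the inclusive $B_w$ above its HQE value.

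\section{{\bf CP} asymmetries in charm \& beauty baryons}

Results \ref{R1}--\ref{R3} hold for any spin, and Eq.~(\ref{XI}) holds for charm baryons. For $\xi=0$, the rms asymmetry is at most $1.0\%\times\sqrt{B_{\rm SCS}}$ in $\Lambda_c^+\to p\pi^+\pi^-$ and $2.0\%\times\sqrt{B_{\rm SCS}}$ in $\Lambda_c^+\to pK^+K^-$. Here $B_{\rm SCS}$ is the total SCS branching fraction, and we used $B_f=4.6\times10^{-3}$ and $1.06\times10^{-3}$ \cite{PDG}. No calculation of the $\Lambda_c^+$ width is needed.

For the {\bf T}-odd moments of $\Lambda_b^0$ decays discussed in Ref.~\cite{BIGI}, motion reversal exchanges the region with its complement. Then $\theta=\pi/2$ even without FSI, and only $\omega$ enters. As for $B^\pm$, the bound does not restrict individual charmless modes.

\section{Summary of the ceilings on regional asymmetries}

The first-order relation (\ref{FIRST}) and the closed-channel {\bf CPT} sum rule extend to optimal statements for arbitrary FSI, Eqs.~(\ref{BRIDGE}) and (\ref{ALL}). Hadron scattering supplies $\theta$, and an inclusive calculation supplies $\omega$. For charm this bounds all regional asymmetries jointly, Eq.~(\ref{XI}), and gives the largest possible asymmetry in $D^0\to\pi\pi$, Eq.~(\ref{CEIL}).

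The numerical ceilings are not rigorous. They use the leading order of the HQE at the charm mass, and we have no controlled error for higher orders or for duality violation in a sector of fixed parity and isospin. They do not show that the LHCb result requires New Dynamics. They do reduce the SM ceiling to a few inclusive numbers. Of these, $B_t$ is a sum of measurable rates, and $B_w$ and $\xi$ can be computed to higher order in the HQE. A reliable value of $B_w$ below the limit in Eq.~(\ref{LOWER}) would exclude the SM for every model of re-scattering.

\begin{thebibliography}{99}
\bibitem{BIGI} I.I.~Bigi, {\em Bridge between Hadrodynamics \& HEP: Regional CP Violation in Beauty \& Charm Decays}, contribution to ICHEP2016, UND-HEP-16-BIG02.
\bibitem{WOLF} L.~Wolfenstein, Phys.\ Rev.\ D {\bf 43} (1991) 151.
\bibitem{BFL} I.~Bediaga, T.~Frederico, O.~Louren\c co, Phys.\ Rev.\ D {\bf 89} (2014) 094013, arXiv:1307.8164.
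\bibitem{GARROTE} R.~\'Alvarez Garrote, J.~Cuervo, P.C.~Magalh\~aes, J.R.~Pel\'aez, Phys.\ Rev.\ Lett.\ {\bf 130} (2023) 201901.
\bibitem{HEUSER} L.A.~Heuser {\em et al.}, arXiv:2607.25764.
\bibitem{PSV1} A.~Pich, E.~Solomonidi, L.~Vale Silva, Phys.\ Rev.\ D {\bf 108} (2023) 036026, arXiv:2305.11951.
\bibitem{PSV2} A.~Pich, E.~Solomonidi, L.~Vale Silva, arXiv:2608.21212.
\bibitem{FMS} E.~Franco, S.~Mishima, L.~Silvestrini, JHEP {\bf 05} (2012) 140, arXiv:1203.3131.
\bibitem{KP} A.~Khodjamirian, A.A.~Petrov, Phys.\ Lett.\ B {\bf 774} (2017) 235.
\bibitem{MP} A.~Mohamed, M.L.~Piscopo, arXiv:2609.16219.
\bibitem{SS} S.~Schacht, A.~Soni, Phys.\ Lett.\ B {\bf 825} (2022) 136855.
\bibitem{BBD} M.~Beneke, G.~Buchalla, I.~Dunietz, Phys.\ Lett.\ B {\bf 393} (1997) 132, hep-ph/9609357.
\bibitem{AS} D.~Atwood, A.~Soni, Phys.\ Rev.\ D {\bf 68} (2003) 033003.
\bibitem{LUK} L.~\L ukaszuk, Phys.\ Lett.\ B {\bf 47} (1973) 51; S.~Eidelman, L.~\L ukaszuk, Phys.\ Lett.\ B {\bf 582} (2004) 27.
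\bibitem{WOOT} W.K.~Wootters, Phys.\ Rev.\ D {\bf 23} (1981) 357; C.A.~Fuchs, C.M.~Caves, Open Syst.\ Inf.\ Dyn.\ {\bf 3} (1995) 345.
\bibitem{LAMBA} P.~Lamba, F.~Maltoni, O.~Miniati, E.~Vryonidou, arXiv:2607.25029.
\bibitem{PDG} Particle Data Group, Phys.\ Rev.\ D {\bf 110} (2024) 030001.
\bibitem{KING} D.~King, A.~Lenz, M.L.~Piscopo, T.~Rauh, A.V.~Rusov, C.~Vlahos, arXiv:2109.13219, Table 3.
\bibitem{NS} U.~Nierste, S.~Schacht, Phys.\ Rev.\ D {\bf 92} (2015) 054036.
\bibitem{FPVZ} R.~Fleischer, M.L.~Piscopo, K.K.~Vos, B.Y.~Zubaro\u glu, JHEP {\bf 07} (2026) 190, arXiv:2512.10911.
\bibitem{LHCB} LHCb Collaboration, Phys.\ Rev.\ Lett.\ {\bf 131} (2023) 091802.
\end{thebibliography}

\end{document}
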